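# Universal Dynamics and Robust Chaos in Nonlinear Random Walks with Non-Exponential Transition Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When random walkers on a network choose their destinations by current occupation, simulations show chaos, and this has been attributed to non-monotonic transition probabilities. Here we prove that chaos occurs, and that it does not require non-monotonicity. Let $f$ be any analytic transition function that is not an exponential and satisfies $|xf'(x)/f(x)|>1/2$ somewhere. Then the walk reproduces any prescribed smooth flow, to any accuracy, on suitable undirected, unweighted networks. In particular, it has open sets of initial conditions with arbitrarily many positive Lyapunov exponents. This holds with high probability on open sets of stochastic block models. The result covers both non-monotonic families studied previously, as well as monotonic functions as simple as $f(x)=1+x$.

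## I. Introduction

Random walks are a basic model of transport on networks, and with fixed transition probabilities their long-term behavior is simple [1]. It becomes richer when walkers respond to how crowded their destinations are. For exponential transition functions, Skardal and Adhikari established convergence under weak bias and found period doubling and multistability under strong bias [2]. Later work found quasi-periodicity on directed networks [3] and pattern formation on regular ones [4]. Chitrakar and Skardal [5] introduced non-monotonic transition functions, observed chaos numerically on a range of networks, and identified non-monotonicity as its source. Chaos has been constructed in other state-dependent Markov chains by designing the transition rule itself [6]. For the walk of Ref. [5] we know of no proof of chaos.

In this paper we give such a proof and go considerably further. We fix one transition function and vary only the network and the overall density of walkers. If the function is strong enough and not an exponential, the walk can imitate every smooth flow. The resulting chaos fills an open set of initial conditions, survives changes of parameters, and has as many unstable directions as desired. Monotonicity plays no role. What matters is that a non-exponential function lets an undirected link act more strongly in one direction than in the other.

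The general strategy is the realization of vector fields, due to Poláčik [7] and developed for networks by Vakulenko [8]. Quadratic equations for weakly coupled units near a fold appear in Hoppensteadt and Izhikevich [9], and reducing polynomial systems to quadratic ones is classical [10]. Nijholt et al. [11] obtain chaos from degenerate equilibria of diffusively coupled systems by choosing a coupling matrix. Our difficulty is that the only free parameters are symmetric and nonnegative, and the walk obeys detailed balance at every state of period one or two. The main new ingredient is a network of four classes that produces arbitrary directed coupling under these constraints.

In Sec. II we state the model and results. In Sec. III we construct the four-class network. In Sec. IV we couple copies of it and pass to random networks. In Sec. V we treat Lyapunov exponents and the exponential case, and in Sec. VI we discuss the results. Two approximation lemmas are proved in the Appendix.

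## II. Governing Equations and Universal Dynamics

Take an undirected, unweighted network with $N$ nodes and adjacency matrix $(a_{ij})$. Let $zx_i(t)$ be the fraction of walkers at node $i$, where $z>0$ is the scale parameter of Ref. [5]. The walk is $x(t+1)=F(x(t))$, with

$$F_i(x)=f(x_i)\sum_j\frac{a_{ij}x_j}{Z_j(x)},\qquad Z_j(x)=\sum_l a_{lj}f(x_l).\tag{1}$$

We assume that $f$ is positive and real-analytic on $[0,\infty)$, and write

$$G=\log f,\qquad \beta(x)=xG'(x).$$

The map $F$ conserves $\sum_ix_i=1/z$. On a bipartite network, $F^2$ also conserves the sum over each side. A *leaf* is a common level set of the conserved sums.

A *block model* consists of finitely many classes with fractions $m_a>0$ and symmetric link probabilities $w_{ab}$. A sample has $m_aN+o(N)$ nodes in class $a$ and independent links. "With high probability" means with probability tending to one as $N\to\infty$.

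**Definition.** Let $\Phi$ be a $C^1$ map defined near a compact set $B\subset\mathbb R^d$. A map $\Psi$ *$\delta$-emulates $\Phi$ on $B$* if there are smooth coordinates $(u,v)$, with $u\in\mathbb R^d$, and a compact convex neighborhood $D$ of $v=0$ such that on $B\times D$:

- $\Psi$ is at $C^1$ distance less than $\delta$ from $(u,v)\mapsto(\Phi(u),0)$;
- the $v$ component of $\Psi$ takes values in the interior of $D$.

This property is open in the $C^1$ topology. It is also transitive: a map that emulates $\Psi$ on $B\times D$ with small enough error $2\delta$-emulates $\Phi$ on $B$.

**Theorem 1.** *Suppose that $\sup|\beta|>1/2$ and that $f$ is not of the form $Ce^{\alpha x}$. Let $\Phi$ be the time-one map of any smooth vector field on $\mathbb R^d$, defined on a compact set $B$, and let $\delta>0$.*

*(a) There are a bipartite block model, a constant $c>0$ and an integer $T$ such that, with $z=c/N$ and with high probability, the network is connected and $F^{2T}$, restricted to a leaf, $\delta$-emulates $\Phi$ on $B$.*

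*(b) Suppose also that $\sup\beta>1/2$, and that the scalar map $x\mapsto Cf(x)$ has a linearly stable orbit of least period two for some $C>0$. Then the same holds for a block model whose samples are primitive with high probability.*

*The conclusion persists under small changes of $c$, of the leaf and of the block model (kept bipartite in case (a)), and under smooth $C^1$-small changes of $f$.*

**Corollary 2.** *In either case, for every $k$ the block model can be chosen so that, with high probability, $F$ has positive topological entropy and every orbit starting in a nonempty open set of probability vectors has at least $k$ positive Lyapunov exponents.*

Part (a) applies to the monotonic functions $1+x$, $1/(1+x)$ and $e^{\alpha x^2}$ with $\alpha\neq0$. The functions of Ref. [5] are

$$f_1(x)=e^{\alpha(x-x^2)},\qquad f_2(x)=e^{\alpha(\tanh x-\tanh x^2)}.$$

For $f_1$ the function $\beta=\alpha(x-2x^2)$ is unbounded, so (a) applies for **every** $\alpha\ne0$. For $f_2$ we have $\beta(1)=-\alpha\,\mathrm{sech}^2(1)$, so (a) applies for $|\alpha|\ge1.2$.

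Part (b) applies to $f_1$ for $\alpha>4$ and to $f_2$ for $\alpha\ge5$. To check this, put $h(x)=xf(x)$. If $f'(x_c)=0$ and $h(P)=h(x_c)$ for some $P\neq x_c$, then $\{x_c,P\}$ is a superstable cycle for $C=P/f(x_c)$. Since $h'(x_c)>0$, such a $P$ exists whenever $h$ falls below $h(x_c)$ to the right of $x_c$.

- For $f_1$, we have $\beta(1/4)=\alpha/8$, $x_c=1/2$, and $h\to0$ at infinity.
- For $f_2$, we have $\beta(1/4)\ge7\alpha/64$. Also $G'\ge\alpha(1-2x-x^2)>0$ on $[0,0.4]$, $G(0.4)>0.2\alpha$ and $G(1)=0$. The maximum point $x_c$ of $f_2$ on $[0,1]$ therefore lies in $(0.4,1)$, and $h(x_c)>0.4e>1=h(1)$.

## III. Four-Class Model and Nonreciprocal Coupling

A *class network* consists of sizes $m_a>0$ and symmetric weights $E_{ab}\ge0$, with loops allowed. With $k_{ab}=E_{ab}/m_a$, its walk is

$$F_a(x)=f(x_a)\sum_b\frac{k_{ab}x_b}{Z_b(x)},\qquad Z_b(x)=\sum_ck_{bc}f(x_c).\tag{2}$$

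Leaves are defined as before, using the weighted sums of $m_ax_a$. Rescaling $m$ or $E$ does not change $F$. Every class network is therefore the mean-field version of a block model, with $w_{ab}\propto E_{ab}/(m_am_b)$.

A *motif* is a connected class network with a positive state $\bar x(0)$ fixed by $F^2$. Put $\bar x(1)=F(\bar x(0))$. We will need the dynamics of one copy of the motif when a fraction $1-s_{ab}$ of each link leads to a background frozen at $\bar x(t)$:

$$\begin{aligned}(F^s_tx)_a&=f(x_a)\sum_bk_{ab}\left[s_{ab}\frac{x_b}{Z^s_b}+(1-s_{ab})\frac{\bar x_b(t)}{Z_b(\bar x(t))}\right],\\ Z_b^s&=\sum_ck_{bc}\left[s_{bc}f(x_c)+(1-s_{bc})f(\bar x_c(t))\right].\end{aligned}\tag{3}$$

Here $s_{ab}$ and $s_{ba}$ are independent parameters. The map $H=F_1^s\circ F_0^s$ fixes $\bar x(0)$, and we call its Jacobian there $J$. The motif is *critical* if the following four conditions hold.

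- **(M1)** The state $\bar x(0)$ is linearly stable for $F^2$ within its leaf, and $|\beta(\bar x_a(0))\beta(\bar x_a(1))|<1$ for every $a$.
- **(M2)** When all $s_{ab}$ equal some $s\in(0,1)$, $J$ has a simple eigenvalue $\lambda=1$ with $d\lambda/ds\ne0$. Its other eigenvalues lie inside the unit circle.
- **(M3)** The coefficient $\sigma=\frac12e^*\cdot D^2H(e,e)$ is nonzero. Here $e^*$ and $e$ are left and right eigenvectors for $\lambda$, with $e^*\cdot e=1$.
- **(M4)** For some linked pair, $\partial\lambda/\partial s_{ab}\ne\partial\lambda/\partial s_{ba}$.

Condition (M4) is the nonreciprocity mentioned in Sec. I.

**Proposition 3.** *In case (a) of Theorem 1 there is a bipartite critical motif. In case (b) there is a critical motif with a loop.*

*Proof.* **Step 1: two populations.** Take four classes on a ring, with sizes $(1,1,\nu,\nu^2)$ and weights

$$E_{12}=1,\quad E_{23}=\kappa\nu,\quad E_{34}=\kappa_3\nu^2,\quad E_{14}=\kappa_1\nu^2.$$

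Then $k_{12}=k_{21}=1$, $k_{32}=\kappa$, $k_{41}=\kappa_1$ and $k_{43}=\kappa_3$, while

$$k_{23}=\kappa\nu,\qquad k_{34}=\kappa_3\nu,\qquad k_{14}=\kappa_1\nu^2.$$

Thus Eqs. (2) and (3) extend smoothly to $\nu=0$.

The walkers form two populations that swap sides at each step. Accordingly, write $\bar x(0)=(P_1,Q_2,P_3,Q_4)$ and $\bar x(1)=(Q_1,P_2,Q_3,P_4)$. Periodicity says that each population is stationary for the reversible Markov chain biased by the other. Equivalently, for some constants $c_1,c_2$,

$$P_a=c_1f(Q_a)Z_a(Q),\qquad Q_a=c_2f(P_a)Z_a(P).\tag{4}$$

Put $p_a=\beta(P_a)$ and $q_a=\beta(Q_a)$. At $\nu=0$, classes 1 and 2 share arbitrary values $(P,Q)$, with $c_1=P/f(Q)^2$ and $c_2=Q/f(P)^2$. We write $p=\beta(P)$ and $q=\beta(Q)$.

**Step 2: classes 1 and 2 at $\nu=0$.** Since $\beta(0)=0$ and $f$ is analytic and not exponential, there is an $x_0$ with

$$\tfrac12<|\beta(x_0)|<1,\qquad\beta'(x_0)\ne0,\qquad G''(x_0)\ne0.$$

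In case (b) we may also require $\beta(x_0)>0$ and $\beta'(x_0)>0$. Take $P,Q$ near $x_0$, so that $\gamma=\sqrt{pq}\in(1/2,1)$.

Classes 1 and 2 evolve autonomously. Write their two populations as $Pe^\xi$ and $Qe^\eta$. Each step of Eq. (3) is then the same map,

$$\xi^+=g_Q(\eta)+\chi\big(\xi-\chi(g_Q(\eta))\big),\qquad\eta^+=g_P(\xi)+\chi\big(\eta-\chi(g_P(\xi))\big),\tag{5}$$

where $g_P(\xi)=G(Pe^\xi)-G(P)$ and $\chi(t)=\log(1-s+se^t)$. Its Jacobian at the origin is

$$\begin{pmatrix}s&(1-s^2)q\\(1-s^2)p&s\end{pmatrix},$$

with eigenvalues $s\pm(1-s^2)\gamma$. Choose $s=1/\gamma-1$. The two-step eigenvalues are then $\lambda=1$ and $(2s-1)^2<1$, and $d\lambda/ds=2(2\gamma-1)>0$.

The right and left eigenvectors for $\lambda$ are proportional to $(1,p/\gamma)$ and $(1,q/\gamma)$. Put $\dot p=P\beta'(P)$ and $\dot q=Q\beta'(Q)$. Along the right eigenvector, the quadratic terms of Eq. (5) are

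$$\tfrac12\left[(1-s^2)\dot q+s(1-s)^2q^2\right]\eta^2,\qquad\tfrac12\left[(1-s^2)\dot p+s(1-s)^2p^2\right]\xi^2.$$

The coefficient $\sigma$ is unaffected by the passage to logarithms, apart from normalization, and it doubles under composition. Using $s(1-s)\gamma^2=(1-\gamma)(2\gamma-1)$, we find that $\sigma$ is a nonzero multiple of

$$\frac{\dot p}{p}+\frac p\gamma\,\frac{\dot q}{q}+(1-\gamma)(2\gamma-1)\Big(1+\frac p\gamma\Big).\tag{6}$$

In case (b) take $P=Q=x_0$, where this is positive.

In case (a) use $y_1=\sqrt{|p|}$ and $y_2=\sqrt{|q|}$ as local coordinates, and let $\pm$ be the sign of $\beta(x_0)$. Dividing (6) by $y_1$ gives a function of $y_1$, plus a function of $y_2$, minus $2y_1y_2(y_2\pm y_1)$. The mixed derivative is $-4(y_2\pm y_1)$, so (6) cannot vanish on an open set. Fix $P\neq Q$ with $\sigma\ne0$, and note that $p\ne q$.

**Step 3: a matrix for each class.** Now allow $\nu\ge0$ and general $s_{ab}$. Let $\xi_a,\eta_a$ be the relative perturbations of $P_a,Q_a$. Put $S^Q_{ab}=s_{ab}k_{ab}f(Q_b)/Z_a(Q)$, and define $S^P$ likewise. Let $\mathsf p$ and $\mathsf q$ be the diagonal matrices with entries $p_a$ and $q_a$. By Eq. (4), the linearization of Eq. (3) is

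$$\xi^+=S^Q\xi+\big(I-(S^Q)^2\big)\mathsf q\eta,\qquad\eta^+=S^P\eta+\big(I-(S^P)^2\big)\mathsf p\xi.\tag{7}$$

Four of these eight equations describe the first step, and the other four describe the second. Hence $\det(I-J)$ is the determinant of the linear system $\xi^+=\xi$, $\eta^+=\eta$. The matrices $S^P$ and $S^Q$ have row sums below one, so we may cancel the factors $I-S^Q$ and $I-S^P$. This leaves

$$\xi=(I+S^Q)\mathsf q\eta,\qquad\eta=(I+S^P)\mathsf p\xi.$$

Suppose that $p_aq_a\notin\{0,1\}$, as we arrange below. In the variables $\psi_a=(f(P_a)p_a\xi_a,\ f(Q_a)q_a\eta_a)^{\mathsf T}$, the system becomes $\psi=\mathcal K\psi$. The matrix $\mathcal K$ has blocks $\mathcal K_{ab}=s_{ab}k_{ab}\Gamma_a$, where

$$\Gamma_a^{-1}=\frac1{f(P_a)f(Q_a)}\begin{pmatrix}-f(Q_a)Z_a(P)&\dfrac1{c_2G'(Q_a)}\\[2mm]\dfrac1{c_1G'(P_a)}&-f(P_a)Z_a(Q)\end{pmatrix}.\tag{8}$$

Thus $\det(I-J)$ equals $\det(I-\mathcal K)$ times a smooth nonzero factor.

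We record the traceless part of (8) by its two off-diagonal entries and the difference of its diagonal entries. Dropping the prefactor and using Eq. (4), this gives the vector $\tau_a=\tau(P_a,Q_a)$, where

$$\tau(x,y)=\left(\frac1{c_2G'(y)},\ \frac1{c_1G'(x)},\ \Theta(x,y)\right),\qquad\Theta=\frac{xf(x)}{c_1f(y)}-\frac{yf(y)}{c_2f(x)}.$$

**Step 4: classes 3 and 4 at $\nu=0$.** We will make $\tau_1,\tau_3,\tau_4$ linearly independent. For class 3, Eq. (4) reads

$$P_3=\kappa c_1f(Q)f(Q_3),\qquad Q_3=\kappa c_2f(P)f(P_3).$$

We need a solution with $0<|p_3q_3|<1$ and $f(P_3)/f(Q_3)\ne f(P)/f(Q)$.

In case (a), continue the solution $(P,Q)$ from $\kappa=1$. The derivative of $\log[f(P_3)/f(Q_3)]$ with respect to $\log\kappa$ is $(p-q)/(1-pq)\ne0$. Any $\kappa\neq1$ close to $1$ therefore works.

In case (b), choose $\kappa$ so that $\kappa c_1f(x_0)=C$, and take the assumed cycle. Then $f(P_3)/f(Q_3)=Q_3/P_3\ne1$. Neither point of the cycle can be constant in $C$: the other would then vary, although $P_3f(P_3)=Q_3f(Q_3)$ and $xf(x)$ is analytic and nonconstant. A small change of $C$ thus makes $p_3q_3\ne0$.

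In both cases the last component of $\tau_1$ is zero, while that of $\tau_3$ is $\kappa[f(P_3)f(Q)-f(Q_3)f(P)]\ne0$. Hence $\tau_1$ and $\tau_3$ are independent.

For class 4, Eq. (4) reads

$$\frac{P_4}{c_1f(Q_4)}=\kappa_1f(Q)+\kappa_3f(Q_3),\qquad\frac{Q_4}{c_2f(P_4)}=\kappa_1f(P)+\kappa_3f(P_3).$$

At $(\kappa_1,\kappa_3)=(1,0)$ a solution is $(P,Q)$. The left sides are local coordinates there because $pq\ne1$, and the right sides are independent linear forms in $(\kappa_1,\kappa_3)$. So, as $(\kappa_1,\kappa_3)$ varies near $(1,0)$ with $\kappa_3>0$, the pair $(P_4,Q_4)$ fills an open set $\mathcal O$ near $(P,Q)$. On this set $0<p_4q_4<1$.

We claim that the components of $\tau$ are linearly independent functions on $\mathcal O$. Direct differentiation gives

$$\partial_x\partial_y\Theta=\frac{G'(x)G'(y)}{f(x)f(y)}\left[\frac{\omega(y)}{c_2}-\frac{\omega(x)}{c_1}\right],\qquad\omega=xf^2\,\frac{1+\beta}{\beta}.$$

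In case (a), the bracket at $(P,Q)$ equals $f(P)^2f(Q)^2(1/q-1/p)\ne0$. In case (b), Rolle's theorem applied to $xf(x)$ between $P_3$ and $Q_3$ gives a point where $\beta=-1$, and so $\omega=0$. Since $\omega(x_0)>0$, analyticity shows that $\omega$ is nowhere locally constant.

In both cases $\partial_x\partial_y\Theta\not\equiv0$ on $\mathcal O$, so $\Theta$ cannot occur in a linear relation among the components. The other two components are independent because $G''\ne0$. This proves the claim, and it is the point at which exponentials are excluded. Fix $\kappa_1,\kappa_3$ so that $\tau_4\notin\mathrm{span}(\tau_1,\tau_3)$.

**Step 5: small $\nu>0$.** Use the leaf equations

$$x_1+\nu x_3=P+\Delta,\qquad x_2+\nu^2x_4=Q-\Delta$$

to eliminate $x_1$ and $x_2$. At $\nu=\Delta=0$, the Jacobian of $F^2$ in $(x_3,x_4)$ is triangular, with eigenvalues $p_3q_3$ and $p_4q_4$. The state therefore persists smoothly for small $(\nu,\Delta)$ and satisfies (M1).

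At $\nu=\Delta=0$ the matrix $J$ is block triangular, with eigenvalues $1$, $(2s-1)^2$, $p_3q_3$ and $p_4q_4$. Since $d\lambda/ds\ne0$, we can adjust $s$ to keep $\lambda=1$. Conditions (M2) and (M3) then hold by continuity.

For (M4), note that at $\nu=\Delta=0$ the matrix $\Gamma_1^{-1}=\Gamma_2^{-1}$ has eigenvalues $-1\pm1/\gamma$, that is, $s$ and $-2-s$. The nonzero eigenvalues of $\mathcal K$ are therefore $\pm1$ and $\pm s/(2+s)$. Let $\mu$ be the simple eigenvalue near $1$. By Step 3, $1-\lambda$ is a smooth nonzero multiple of $1-\mu$, so it suffices to prove (M4) for $\mu$.

Let $(l_a)$ and $(r_a)$ be left and right eigenvectors for $\mu=1$, with $\sum_al_ar_a=1$. As $(\nu,\Delta)\to0$, we have $r_1,r_2\to r_0$ and $l_1,l_2\to l_0/2$, where

$$s\Gamma_1r_0=r_0,\qquad sl_0\Gamma_1=l_0,\qquad l_0r_0=1.$$

The eigenvector equations for classes 3 and 4 are

$$\begin{aligned}r_4&=\mathcal K_{41}r_1+\mathcal K_{43}r_3,&\quad r_3&=\mathcal K_{32}r_2+\mathcal K_{34}r_4=\mathcal K_{32}r_2+O(\nu),\\ l_4&=l_1\mathcal K_{14}+l_3\mathcal K_{34},& l_3&=l_2\mathcal K_{23}+l_4\mathcal K_{43}=l_2\mathcal K_{23}+O(\nu^2).\end{aligned}$$

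The last estimate holds because the two equations for $l$ force $l_4=O(\nu^2)$. First-order perturbation theory now gives

$$\begin{aligned}s\Big(\frac{\partial\mu}{\partial s_{14}}-\frac{\partial\mu}{\partial s_{41}}\Big)&=l_1\mathcal K_{14}r_4-l_4\mathcal K_{41}r_1\\&=l_1\mathcal K_{14}\mathcal K_{43}r_3-l_3\mathcal K_{34}\mathcal K_{41}r_1\\&=\tfrac12s^2\kappa\kappa_1\kappa_3\,\nu^2\big(l_0[\Gamma_4,\Gamma_3]r_0+o(1)\big).\end{aligned}\tag{9}$$

The projector $r_0l_0$ is a combination of $I$ and $\Gamma_1$ in which $\Gamma_1$ has a nonzero coefficient. So $l_0[\Gamma_4,\Gamma_3]r_0$ is a nonzero multiple of $\mathrm{tr}(\Gamma_1[\Gamma_4,\Gamma_3])$.

On $2\times2$ matrices, $\mathrm{tr}(X[Y,Z])$ is a nonzero alternating trilinear form that depends only on the traceless parts. It vanishes exactly when those three parts are dependent. The traceless part of $\Gamma_a$ is a nonzero multiple of that of $\Gamma_a^{-1}$. By Step 4, the expression (9) is therefore nonzero for small $\nu>0$ and small $\Delta$. This proves case (a).

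**Step 6: adding a loop in case (b).** At $\nu=\Delta=0$ we have $c_1=c_2$ and

$$\partial_\Delta\log(c_1/c_2)=2\,(1+2\beta(x_0))/x_0>0.$$

Fix a small $\nu>0$ and a small $\Delta_0$ at which $c_1=c_2$ and $\partial_\Delta(c_1-c_2)>0$. Now add a loop $E_{11}=\vartheta$.

At $\vartheta=0$, the map $F^2$ has a normally attracting curve of fixed points, parametrized by $\Delta$. Start on this curve with $\vartheta>0$. By Eq. (4), the loop carries mass $\vartheta c_1f(P_1)f(Q_1)$ in the first step and $\vartheta c_2f(P_1)f(Q_1)$ in the second, up to $O(\vartheta^2)$. Hence

$$\Delta^+=\Delta-\vartheta f(P_1)f(Q_1)(c_1-c_2)+O(\vartheta^2).$$

Solve the transverse fixed-point equations by the implicit function theorem, which moves the state by $O(\vartheta)$. The remaining equation, divided by $\vartheta$, has a simple zero near $\Delta_0$. The neutral multiplier becomes $1-C'\vartheta+O(\vartheta^2)$ with $C'>0$, so (M1) holds for small $\vartheta>0$. Conditions (M2)–(M4) persist after a small adjustment of $s$. ∎

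## IV. Varying Network Topology

We now couple $n$ copies of a critical motif. Let $\mathbb R^n_0$ be the space of vectors with zero sum, $\Pi$ the orthogonal projection onto it, and $\circ$ the entrywise product. For a linear map $M$ of $\mathbb R^n_0$, consider the vector field

$$\dot u=U(u)=Mu+\Pi(u\circ u).\tag{10}$$

**Proposition 4.** *Fix a critical motif, any $M$, a compact set $B$ on which the time-one map $\Phi_U$ is defined, and $\delta>0$. There are a connected class network and an integer $T$ such that $F^{2T}$, restricted to a leaf, $\delta$-emulates $\Phi_U$ on $B$ in affine coordinates. Along all orbits starting in $B\times D$, and for every class,*

$$\Big|\prod_{t=0}^{2T-1}x_a(t+1)G'(x_a(t))\Big|<\delta.\tag{11}$$

*The class network is bipartite if the motif is, and has loops if the motif does.*

*Proof.* Take classes $(a,i)$, for $1\le i\le n$, with sizes $m_a$ and weights $E_{ab}W^{ab}_{ij}$, where

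$$W^{ab}=I-(1-s)\Pi+\varepsilon X^{ab},\qquad X^{ab}=\Pi X^{ab}\Pi=(X^{ba})^{\mathsf T}.$$

For small $\varepsilon$ these matrices are positive and doubly stochastic, and the weights are symmetric. The state equal to $\bar x(0)$ on every copy is therefore fixed by $F^2$.

Let $X$ be symmetric and $Y$ antisymmetric. For the pair in (M4), put $X^{ab}=X+Y$ and $X^{ba}=X-Y$. On all other links put $X$. By (M2) and (M4), we can choose $X$ and $Y$ so that

$$\sum_{a,b}\frac{\partial\lambda}{\partial s_{ab}}X^{ab}=\frac{d\lambda}{ds}X+\Big(\frac{\partial\lambda}{\partial s_{ab}}-\frac{\partial\lambda}{\partial s_{ba}}\Big)Y=M.\tag{12}$$

In the middle expression, $(a,b)$ is the pair in (M4).

The linearization of $F^2$ preserves two complementary subspaces. On perturbations common to all copies it is the linearization for the motif, which is stable within the leaf by (M1). On perturbations with zero sum over copies, it is obtained from $J$ by replacing each $s_{ab}$ with $W^{ab}$. Since $W^{ab}=sI+\varepsilon X^{ab}$ on $\mathbb R^n_0$, it equals

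$$J\otimes I+\varepsilon\sum_{a,b}\frac{\partial J}{\partial s_{ab}}\otimes X^{ab}+O(\varepsilon^2).$$

Write a point of the leaf as $\bar x(0)+e\otimes y+w$. Here $y\in\mathbb R^n_0$, and $w$ lies in the stable subspace at $\varepsilon=0$. Choose coordinates in which the linearization $A$ on that subspace has $\|A\|<1$.

At $\varepsilon=0$ and $w=0$, each copy obeys Eq. (3), with the two frozen quantities replaced by their averages over copies. Because $y$ has zero sum, these averages change only at second order. To that order their effect is the same on every copy, so $\Pi$ removes it. With $\rho=\varepsilon+|y|+|w|$, the map $F^2$ is therefore

$$y^+=y+\varepsilon My+\sigma\Pi(y\circ y)+O(|w|\rho+\rho^3),\qquad w^+=Aw+O(\rho^2).$$

Substitute $y=\varepsilon u/\sigma$ and $w=\varepsilon^{3/2}v$. Since $F$ is smooth in $(x,\varepsilon)$, we obtain

$$u^+=u+\varepsilon U(u)+O(\varepsilon^{3/2}),\qquad v^+=Av+O(\varepsilon^{1/2})$$

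in $C^1$ on compact sets. Lemma A1 of the Appendix, with $\varepsilon=1/T$, gives the emulation for large $T$.

These orbits remain within $O(\varepsilon)$ of the period-two state. Each consecutive pair of factors in (11) thus tends to $\beta(\bar x_a(0))\beta(\bar x_a(1))$, and (M1) gives (11). ∎

It remains to replace classes by individual nodes.

**Proposition 5.** *Suppose a class network satisfies the conclusions of Proposition 4 with $\delta<1/4$. Sample the corresponding block model, and take $z=c/N$, where $1/c$ is the mean of $x$ on the leaf, weighted by class size. With high probability, $F^{2T}$ restricted to a leaf $2\delta$-emulates $\Phi_U$ on $B$.*

*Proof.* Use the norms $\|h\|^2=N^{-1}\sum_ih_i^2$ and $\|h\|_\infty$. Let $\mathcal A=(a_{ij})/N$, and let $\bar{\mathcal A}$ be the block-constant matrix with entries $w_{ab}/N$. Two facts hold with high probability.

First, every node has the expected number of neighbors in every class, up to $o(N)$. This follows from Hoeffding's inequality and a union bound. Second, $\mathcal A-\bar{\mathcal A}$ has operator norm $o(1)$, because $\mathbb E\,\mathrm{tr}(\mathcal A-\mathbb E\mathcal A)^4=O(1/N)$.

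With $Z=\mathcal Af(x)$, which is bounded below, we have

$$DF(x)h=G'(x)\circ F(x)\circ h+f(x)\circ\mathcal A\Big[\frac hZ-\frac x{Z^2}\circ\mathcal A\big(f'(x)\circ h\big)\Big].\tag{13}$$

Since $\|\mathcal Ah\|_\infty\le\|h\|$, this is a diagonal operator plus an operator bounded from $\|\cdot\|$ to $\|\cdot\|_\infty$, uniformly in $N$. In particular, $F$ is uniformly Lipschitz in $\|\cdot\|_\infty$ on bounded sets. On states constant on classes, it agrees with Eq. (2) up to $o(1)$ in that norm.

Write $x=\hat x+h$, where $\hat x$ is constant on classes and $h$ has zero sum on each class. Let $\hat x$ range over $B\times D$, and adjoin $h$ to the coordinates $v$, with domain

$$\|h\|_\infty\le r,\qquad\|h\|\le r^2.$$

The first $2T$ iterates of $x$ stay within $O(r)+o(1)$, in $\|\cdot\|_\infty$, of the iterates of $\hat x$ under Eq. (2). By Eq. (13), $DF^{2T}(x)$ is then within $O(r)+o(1)$, in the operator norm of $\|\cdot\|$, of the corresponding derivative for $\bar{\mathcal A}$ at $\hat x$.

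That derivative is block diagonal. On vectors constant on classes, it is the derivative of the class map. On vectors with zero class sums, which $\bar{\mathcal A}$ annihilates, it is multiplication by the products in (11). This gives the required $C^1$ estimate.

Integrating the derivative along the segment from $\hat x$ to $x$ gives

$$\begin{aligned}\|F^{2T}(x)-F^{2T}(\hat x)\|&\le(\delta+O(r)+o(1))\,r^2,\\\|F^{2T}(x)-F^{2T}(\hat x)\|_\infty&\le(\delta+O(r)+o(1))\,r+O(r^2).\end{aligned}$$

Moreover, $F^{2T}(\hat x)$ is constant on classes up to $o(1)$. Subtracting class means does not increase the first norm and at most doubles the second. Choosing first $r$ small and then $N$ large, we find that the new $h$ lies in the interior of its domain. The remaining $v$ coordinates lie in the interior of $D$, since they are within $O(r)+o(1)$ of their values under the class map. ∎

*Proof of Theorem 1.* By Lemma A2 of the Appendix, some field of the form (10) has a time-one map that emulates $\Phi$ as accurately as we wish. Propositions 3–5 and transitivity then give the emulation by $F^{2T}$.

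The class network is connected, so its samples are connected with high probability. In case (b) it has a loop, so its samples also contain triangles with high probability and are primitive.

The conclusions of Proposition 4 are strict inequalities on a compact set, involving finitely many iterates. They therefore persist under the stated perturbations, and Proposition 5 applies to each perturbed system. ∎

## V. Lyapunov Exponents and the Exponential Case

*Proof of Corollary 2.* Take the suspension flow of a product of $k$ copies of the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Embed its phase space in some $\mathbb R^d$, and extend the vector field so that normal directions contract. This gives a hyperbolic attractor with $k$ unstable directions.

We use the standard cone-field description of hyperbolicity [12]. After rescaling time, the attractor has a compact neighborhood $B$ with $\Phi(B)\subset\mathrm{int}\,B$. This neighborhood carries a continuous field of closed cones $\mathcal C(u)$ around $k$-dimensional subspaces. The derivative $D\Phi$ maps the cone field strictly into itself and stretches its vectors by a factor of at least $3$.

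On $B\times D$, use the cones

$$\{(u',v'):u'\in\mathcal C(u),\ |v'|\le|u'|/2\}.$$

Apply Theorem 1 with small $\delta$. Then $\Psi=F^{2T}$ maps $B\times D$ into its interior, preserves these cones strictly, and stretches their vectors by more than $2$. So at every point of $B\times D$, the $k$ largest singular values of $DF^t$ have lower exponential growth rate at least $(\log2)/(2T)$. The same holds on nearby leaves, which gives an open set of probability vectors.

By uniform continuity of $D\Psi$, the cones are also preserved and stretched for differences of sufficiently close points. Take a short segment whose direction lies in the cones at all its points. Any two of $2^j$ equally spaced points on it separate to a fixed distance within $j$ iterations. Hence $\Psi$ has topological entropy at least $\log2$. ∎

Exponential functions must be excluded from Theorem 1. This follows from the classical period-two argument for symmetric networks [13, 14], which we adapt for completeness and do not claim as new.

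Let $f=e^{\alpha x}$ and $\mathcal E(x)=\sum_jx_j\log(x_j/Z_j(x))$. Along a positive orbit, let $\phi_{ij}(t)=a_{ij}f(x_i)x_j/Z_j$ be the flux from $j$ to $i$. Expanding the logarithms gives

$$\mathcal E(x(t))-\mathcal E(x(t+1))=\sum_{i,j}\phi_{ij}(t)\log\frac{\phi_{ij}(t)}{\phi_{ji}(t+1)},$$

because the two terms $\alpha\sum_ix_i(t)x_i(t+1)$ cancel. The right side is the relative entropy of two measures whose $j$-marginals are $x(t)$ and $x(t+2)$. Since $\mathcal E$ is bounded, Pinsker's inequality gives $x(t+2)-x(t)\to0$. Such a walk cannot accurately emulate even a rotation on an attracting circle.

Thus, **among analytic functions with $\sup|\beta|>1/2$, the walk emulates all flows if and only if $f$ is not an exponential.**

## VI. Discussion

We have shown that a fixed transition function, acting on undirected and unweighted networks, can generate arbitrary dynamics. This turns the numerical observation of chaos in Ref. [5] into a theorem for both families studied there. It also changes the explanation. The earlier simulations without chaos used exponential functions, which are exactly the exceptional ones, and other monotonic functions can be as rich as non-monotonic ones.

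The threshold $1/2$ is the level that must be exceeded before a stationary state on a primitive undirected network can lose stability. At such a state, Eq. (7) becomes $\xi^+=S\xi+(I-S^2)\beta\xi$. Here $S$ is self-adjoint for the weights $x_i$, with spectrum in $(-1,1)$ on mass-preserving perturbations. An eigenvector with eigenvalue $\lambda$ satisfies

$$\langle\xi,(I-S^2)^{-1}(\lambda-S)\xi\rangle=\langle\xi,\beta\xi\rangle.$$

So $\lambda$ is real, and $|\lambda|\ge1$ would force $|\beta|>1/2$ at some node. Whether chaos can occur below this threshold, away from stationary states, remains open.

The construction has limitations. The networks are large and dense, the constant $c$ is chosen along with them, and the emulated motion is slow and of small amplitude. We therefore do not certify the particular small networks simulated in Ref. [5]. Our monotonic examples use bipartite networks, and we do not determine which monotonic functions allow chaos on primitive ones.

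## Appendix: Two Approximation Lemmas

**Lemma A1.** *Let $V$ be a smooth vector field whose time-one map $\Phi$ is defined on a compact set $B$. Let $\|A\|<1$, and let $D$ be the closed unit ball. Suppose that*

$$\Psi_\varepsilon(u,v)=\big(u+\varepsilon V(u)+O(\varepsilon^{3/2}),\ Av+O(\varepsilon^{1/2})\big)$$

*in $C^1$ on compact sets. Then $\Psi_{1/T}^T\to(\Phi(u),0)$ in $C^1(B\times D)$ as $T\to\infty$, and all intermediate iterates stay bounded.*

*Proof.* For small $\varepsilon=1/T$, the $v$ component stays in $D$ as long as $u$ stays near the orbits of the flow. The discrete Gronwall inequality then keeps $u$ within $O(\varepsilon^{1/2})$ of those orbits for $T$ steps. Also $|v_T|\le\|A\|^T+O(\varepsilon^{1/2})$.

In the norm $\max(|u'|,|v'|)$, a tangent vector grows by at most a factor $1+O(\varepsilon)$ per step, so it stays bounded. Its components therefore obey

$$u'\mapsto(I+\varepsilon DV)u'+O(\varepsilon^{3/2}),\qquad v'\mapsto Av'+O(\varepsilon^{1/2}).$$

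The same two estimates now give convergence of the derivatives. ∎

**Lemma A2.** *For any $\Phi$, $B$ and $\delta$ as in Theorem 1, there are $n$ and $M$ such that the time-one map of Eq. (10) $\delta$-emulates $\Phi$ on $B$.*

*Proof.* Consider first a smooth system

$$\dot\zeta=Y(\zeta,v),\qquad\dot v=-Kv+S(\zeta,v).\tag{14}$$

Put $K=1/\varepsilon$ and $v=\varepsilon^{1/2}\tilde v$. Its time-$\varepsilon$ map satisfies Lemma A1 with $A=e^{-1}I$. For large integers $K$, the time-one map of (14) thus emulates that of $\dot\zeta=Y(\zeta,0)$ arbitrarily well.

Translate the given field so that the relevant orbits avoid the origin. Then approximate it near those orbits, in $C^1$, by a polynomial field that vanishes at the origin.

If some monomial has degree at least three, replace one of its factors $\zeta_i\zeta_j$ by a new variable $w$, with $\dot w=K(\zeta_i\zeta_j-w)$. In the coordinate $v=w-\zeta_i\zeta_j$, this system has the form (14). The operation lowers the total excess of the monomial degrees over two. By induction and transitivity, it suffices to treat a quadratic field, which by polarization can be written

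$$\dot\zeta=Y_1\zeta+\sum_j\mathbf a_j(\mathbf b_j\cdot\zeta)^2.$$

Let $\mathbf e_i$ be the standard basis vectors. Form a list of $n$ pairs of vectors, consisting of:

- $(\mathbf a_j/2,\ \mathbf b_j)$ and $(\mathbf a_j/2,\ -\mathbf b_j)$ for each $j$;
- $(\mathbf e_i/2,\ \mathbf e_i)$ and $(-\mathbf e_i/2,\ -\mathbf e_i)$ for each $i$;
- $(-\sum_j\mathbf a_j,\ 0)$.

Let $R$ have the first members as its columns, and let $L$ have the second members as its rows. Then

$$\Pi L=L,\quad R\Pi=R,\quad RL=I,\quad R(L\zeta\circ L\zeta)=\sum_j\mathbf a_j(\mathbf b_j\cdot\zeta)^2.$$

On $\mathbb R^n_0$, take $M=LY_1R-K(I-LR)$. In the coordinates $\zeta=Ru$ and $v=(I-LR)u$, Eq. (10) becomes

$$\dot\zeta=Y_1\zeta+R\big((L\zeta+v)\circ(L\zeta+v)\big),\qquad\dot v=-Kv+(I-LR)\Pi(u\circ u).$$

This has the form (14), and at $v=0$ its first equation is the required quadratic field. ∎
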